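\documentclass{amsart}
\usepackage{array}

\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Sp{\mathrm{Sp}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}
\title[Monodromy of hypergeometric Calabi-Yau equations]{An elementary
  computation of the monodromy of the hypergeometric Calabi-Yau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Yang and Yui expressed the monodromy of the fourteen hypergeometric
Calabi-Yau equations, in the Frobenius basis, through the invariants
$H^3$, $c_2\cdot H$ and $c_3$. We give a short proof of their theorem that
treats all fourteen equations at once. Lagrange's identity shows that the
entire conifold monodromy matrix is determined by four limits along a real
interval, and Euler's limit formula for the gamma function evaluates them.
The proof uses neither Mellin-Barnes integrals nor rigidity, and it makes
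no use of the solutions at infinity.
\end{abstract}
\maketitle

\section{Introduction}

The periods of a one-parameter family of Calabi-Yau threefolds with
$h^{2,1}=1$ satisfy a linear differential equation of order four. For the
mirror of the quintic the operator is
$$
  \theta^4-5z(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4),
  \qquad \theta=z\,d/dz.
$$
It is one of fourteen Calabi-Yau operators of the shape
\begin{equation}\label{L}
  L=\theta^4-Cz(\theta+A)(\theta+1-A)(\theta+B)(\theta+1-B),
\end{equation}
with singular points $0$, $1/C$ and $\infty$.

We regard solutions as functions on the interval $(0,1/C)$, on which
$\log z$ is taken real. The monodromy around an endpoint is analytic
continuation along the interval towards that point, once around it
counterclockwise, and back. Its matrix in a given basis is the matrix $T$
such that the column $f$ of basis functions is carried to $Tf$. The two
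matrices so obtained generate the monodromy group. Chen, Yang and Yui
\cite{CYY} proved that in the Frobenius basis at the origin the matrix at
$1/C$ depends only on three characteristic numbers of a threefold. They
deduced that the group lies in an explicit congruence subgroup of
$\Sp(4,\Z)$.

Several routes to these matrices are known. The proof in \cite{CYY}
extends the work of Candelas et al.\ \cite{CdGP} on the quintic. It
continues the solutions to $\infty$ by Mellin-Barnes integrals, and divides
into cases according to the multiplicities of the exponents there. Molag
\cite{Molag} gave a uniform treatment in every order. He constructs a basis
of Mellin-Barnes integrals, finds its monodromy by Levelt's rigidity
theorem, and passes to the Frobenius basis by a residue calculation.
Golyshev and Mellit \cite{GM} connect $0$ with $\infty$ by means of the
Paley-Wiener theorem and generalized Vandermonde matrices. Doran and Morgan
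\cite{DM} obtain the pair of matrices up to conjugation from the
characteristic polynomial at $\infty$.

The work closest to ours is that of Golyshev and Zagier \cite{GZ}, Bloch
and Vlasenko \cite{BV}, and Kerr \cite{Kerr} on Frobenius constants. These
are the ratios between the variations of the Frobenius solutions around the
conifold point. They can be computed as limits of ratios of series
coefficients \cite[Theorem 6.5]{Kerr}, and for hypergeometric operators
they are Taylor coefficients of a quotient of gamma functions. Lemma 2
below is that computation carried out before taking ratios. The underlying
idea of reading the singular part of a solution from the growth of its
coefficients is older; see \cite{SS} and \cite[Section 5.4]{CFKM}. The
invariant skew form on the solutions, which goes back to Lagrange, is also
a standard tool. It is used at the conifold point in \cite{Kerr},
\cite[Section 2.3]{BKSZ} and \cite{Gap}.

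The Frobenius constants and the skew form determine $T-I$ only up to a
scalar, and that scalar is the degree $H^3$. Our observation is that
nothing is missing if one does not take ratios. The limit of
$(1-Cz)\theta^2y$ at $z=1/C$ is both the coefficient of the logarithmic
singularity of $y$ and the Lagrange bracket of the vanishing period with
$y$. A single limit therefore gives the vanishing period, the variation of
every solution, and the scalar. Apart from calculus, the proof needs only
the local solution of a linear system at a simple pole and textbook
formulas for the gamma function. It does rely on the self-adjointness of
\eqref{L}, which the more general methods of \cite{GM,Molag} do not need.

\section{Statements of results}

Each of the fourteen operators is attached to a complete intersection of
degrees $m_1,\ldots,m_r$ in a weighted projective space
$\P(w_1,\ldots,w_{r+4})$. We put $s_n=\sum_i m_i^n-\sum_j w_j^n$. The data
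are listed in the following table, where an exponent in the column of
weights denotes repetition.
$$
\extrarowheight2pt
\arraycolsep4pt
\begin{array}{|c||c|c|c||l|l|c|c||c|c|c|}\hline
\# & A & B & C & m_i & w_j & s_2 & s_3 & H^3 & c_2\!\cdot\!H & c_3\\ \hline
1 & 1/5 & 2/5 & 3125 & 5 & 1^5 & 20 & 120 & 5 & 50 & -200\\
2 & 1/10 & 3/10 & 8\cdot10^5 & 10 & 1^3,2,5 & 68 & 864 & 1 & 34 & -288\\
3 & 1/2 & 1/2 & 256 & 2,2,2,2 & 1^8 & 8 & 24 & 16 & 64 & -128\\
4 & 1/3 & 1/3 & 729 & 3,3 & 1^6 & 12 & 48 & 9 & 54 & -144\\
5 & 1/3 & 1/2 & 432 & 2,2,3 & 1^7 & 10 & 36 & 12 & 60 & -144\\
6 & 1/4 & 1/2 & 1024 & 2,4 & 1^6 & 14 & 66 & 8 & 56 & -176\\
7 & 1/8 & 3/8 & 65536 & 8 & 1^4,4 & 44 & 444 & 2 & 44 & -296\\
8 & 1/6 & 1/3 & 11664 & 6 & 1^4,2 & 28 & 204 & 3 & 42 & -204\\
9 & 1/12 & 5/12 & 12^6 & 2,12 & 1^4,4,6 & 92 & 1452 & 1 & 46 & -484\\
10 & 1/4 & 1/4 & 4096 & 4,4 & 1^4,2^2 & 20 & 108 & 4 & 40 & -144\\
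11 & 1/4 & 1/3 & 1728 & 3,4 & 1^5,2 & 16 & 78 & 6 & 48 & -156\\
12 & 1/6 & 1/4 & 27648 & 4,6 & 1^3,2^2,3 & 32 & 234 & 2 & 32 & -156\\
13 & 1/6 & 1/6 & 2^8\cdot3^6 & 6,6 & 1^2,2^2,3^2 & 44 & 360 & 1 & 22 & -120\\
14 & 1/6 & 1/2 & 6912 & 2,6 & 1^5,3 & 26 & 192 & 4 & 52 & -256\\ \hline
\end{array}
$$
We use only the following two properties, which can be checked in each row
by hand.
\begin{enumerate}
\item[(a)] We have $s_1=0$ and $C=\prod m_i^{m_i}/\prod w_j^{w_j}$. The
  fractions $l/m_i$ ($1\le l\le m_i$) together with $1,1,1,1$ form the same
  multiset as the fractions $l/w_j$ ($1\le l\le w_j$) together with
  $A,1-A,B,1-B$.
\item[(b)] We have $H^3=\prod m_i/\prod w_j$, $\;c_2\cdot H=H^3s_2/2$, and
  $c_3=-H^3s_3/3$.
\end{enumerate}
Property (a) is the usual rule that attaches the operator to the complete
intersection, and (b) is the adjunction formula.

The Frobenius basis consists of the unique solutions of the form
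\begin{equation}\label{Frob}
  y_j=\sum_{l=0}^j g_{j-l}(z)\frac{\log^lz}{l!},\qquad j=0,1,2,3,
\end{equation}
with $g_0,\ldots,g_3$ holomorphic at $0$, $g_0(0)=1$, and
$g_1(0)=g_2(0)=g_3(0)=0$. We write
$$
  f_j=\frac{y_j}{(2\pi i)^j},\qquad
  a=\frac{c_3\,\zeta(3)}{(2\pi i)^3},\qquad
  b=\frac{c_2\cdot H}{24},\qquad d=H^3.
$$

\begin{Theorem}[Chen-Yang-Yui]
For each of the fourteen operators, the monodromy matrices around $0$ and
$1/C$ in the basis $(f_3,f_2,f_1,f_0)$ are, respectively,
\begin{equation}\label{raw}
  \begin{pmatrix}1&1&1/2&1/6\\0&1&1&1/2\\0&0&1&1\\0&0&0&1\end{pmatrix}
  \quad\text{and}\quad
  \begin{pmatrix}1+a&0&ab/d&a^2/d\\-b&1&-b^2/d&-ab/d\\
  0&0&1&0\\-d&0&-b&1-a\end{pmatrix}.
\end{equation}
\end{Theorem}

For $d_2\mid d_1$, let $\Gamma(d_1,d_2)$ consist of those $M\in\Sp(4,\Z)$
for which
$$
  M\equiv\begin{pmatrix}1&*&*&*\\0&*&*&*\\0&0&1&0\\0&*&*&*\end{pmatrix}
  \bmod d_1,\qquad
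  M\equiv\begin{pmatrix}1&*&*&*\\0&1&*&*\\0&0&1&0\\0&0&*&1\end{pmatrix}
  \bmod d_2.
$$
The first condition says that $M$ fixes a certain column vector and a
certain row vector modulo $d_1$. The second says that $M$ is unitriangular
modulo $d_2$ when the indices are ordered $1,2,4,3$. Thus
$\Gamma(d_1,d_2)$ is a group. It contains the principal congruence subgroup
of level $d_1$, and so has finite index.

\begin{Theorem}[Chen-Yang-Yui]
Put $k=2b+d/6$. In the basis
$$
  \phi_1=f_1,\quad \phi_2=f_0,\quad
  \phi_3=df_2+\tfrac d2f_1-bf_0,\quad \phi_4=-df_3-bf_1-af_0,
$$
the monodromy matrices around $0$ and $1/C$ are, respectively,
\begin{equation}\label{nice}
  \begin{pmatrix}1&1&0&0\\0&1&0&0\\d&d&1&0\\0&-k&-1&1\end{pmatrix}
  \quad\text{and}\quad
  \begin{pmatrix}1&0&0&0\\0&1&0&1\\0&0&1&0\\0&0&0&1\end{pmatrix}.
\end{equation}
The monodromy group lies in $\Gamma(d_1,d_2)$, where $d_1=d$ and
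$d_2=\gcd(d,k)$ take the following values.
$$
\begin{array}{|c||*{14}{c|}}\hline
\#  &1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
k   &5&3&8&6&7&6&4&4&4&4&5&3&2&5\\
d_1 &5&1&16&9&12&8&2&3&1&4&6&2&1&4\\
d_2 &5&1&8&3&1&2&2&1&1&4&1&1&1&1\\ \hline
\end{array}
$$
\end{Theorem}

\begin{Remark}
We have corrected two misprints in the January 2007 version of \cite{CYY}.
There the descriptions of the threefolds in rows 11 and 12 are
interchanged, although the numerical entries are right. Also, the basis
displayed in its Theorem 2 has extra factors $1/2$ and $1/6$ in front of
$y_2$ and $y_3$. The basis above is the one given by the conjugating matrix
used there to derive that theorem.
\end{Remark}

\section{A general approach}

In this section $L$ is any operator of the self-adjoint form
\begin{equation}\label{SA}
  L=\theta^2P\theta^2+\theta Q\theta+R,
\end{equation}
where $P,Q,R$ are polynomials in $z$ with $P(0)=1$ and $Q(0)=R(0)=0$, and
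products are compositions of operators. All its exponents at $0$ vanish, so
it has a Frobenius basis \eqref{Frob}. Let $c>0$ be a simple zero of $P$,
suppose that $P$ has no zero in $(0,c)$, and put $\rho=-1/(cP'(c))$.

We recall the method of Frobenius for systems
\cite[Chapter 4, Theorem 4.1]{CL}. Suppose that the coefficient matrix of a
linear system $Y'=M(z)Y$ has a simple pole at $c$ with residue $N$, and
that no two eigenvalues of $N$ differ by a positive integer. Then the
system has a fundamental matrix $U(z)\exp(N\log(c-z))$, where $U$ is
holomorphic at $c$ and $U(c)=I$.

\begin{Lemma}
The limits $\lambda_j=\lim_{z\to c^-}P\,\theta^2y_j$ exist, and the
monodromy around $c$ is
\begin{equation}\label{PL}
  y_j\longmapsto y_j-2\pi i\rho\,\lambda_j\,
  (\lambda_0y_3-\lambda_1y_2+\lambda_2y_1-\lambda_3y_0).
\end{equation}
\end{Lemma}

\begin{proof}
Put $p_y=P\theta^2y$ and $q_y=\theta p_y+Q\theta y$, and let $Y_y$ be the
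column $(y,\theta y,p_y,q_y)^t$. The equation $Ly=0$ is equivalent to
\begin{equation}\label{system}
  \frac{dY_y}{dz}=\frac1z
  \begin{pmatrix}0&1&0&0\\0&0&1/P&0\\0&-Q&0&1\\-R&0&0&0\end{pmatrix}Y_y.
\end{equation}
The residue $N$ at $c$ has a single nonzero entry, $-\rho$ in position
$(2,3)$. Hence $N^2=0$, and there is a fundamental matrix
$U(z)(I+N\log(c-z))$. Its second column is $Y_\delta$ for a solution
$\delta$ that is holomorphic at $c$, and $Y_\delta(c)=(0,1,0,0)^t$. For
each $j$ there is a constant vector $\xi=(\xi_1,\ldots,\xi_4)^t$ with
\begin{equation}\label{local}
  Y_{y_j}=U(z)\xi-\rho\,\xi_3\,Y_\delta\log(c-z).
\end{equation}
Since $p_\delta(c)=0$, the third component of \eqref{local} shows that
$\lambda_j$ exists and equals $\xi_3$. The first component then shows that
the monodromy is $y_j\mapsto y_j-2\pi i\rho\lambda_j\delta$.

To identify $\delta$, consider the Lagrange bracket of two solutions,
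$$
  [y,w]=(q_yw-yq_w)+(p_w\theta y-p_y\theta w).
$$
By \eqref{system}, $\theta$ sends the first parenthesis to
$q_y\theta w-q_w\theta y$ and the second to the negative of this. So the
bracket is a constant, and we may evaluate it at either end of $(0,c)$.

As $z\to c$ we have $Y_\delta=(0,1,0,0)^t+O(c-z)$, while $Y_{y_j}$ grows at
most logarithmically. Therefore
$$
  [\delta,y_j]=\lim_{z\to c^-}p_{y_j}=\lambda_j.
$$
As $z\to0$ we have
$Y_{y_j}=(\ell_j,\ell_{j-1},\ell_{j-2},\ell_{j-3})^t+O(z|\log z|^3)$, where
$\ell_n=(\log z)^n/n!$ for $n\ge0$ and $\ell_n=0$ for $n<0$. Thus
$$
  [y_n,y_j]=\ell_{n-3}\ell_j-\ell_{n-2}\ell_{j-1}
  +\ell_{n-1}\ell_{j-2}-\ell_n\ell_{j-3}+o(1).
$$
The polynomial in $\log z$ on the right has a finite limit, so it reduces
to its constant term. Hence $[y_n,y_j]$ equals $(-1)^j$ if $n+j=3$, and $0$
otherwise. The coefficient of $y_{3-j}$ in $\delta$ is therefore
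$(-1)^j[\delta,y_j]=(-1)^j\lambda_j$, which proves \eqref{PL}.
\end{proof}

\section{The hypergeometric cases}

Let $L$ be as in \eqref{L}, and put $u=A(1-A)$, $v=B(1-B)$. Then
$$
  L=\theta^4-Cz\bigl(\theta(\theta+1)+u\bigr)\bigl(\theta(\theta+1)+v\bigr).
$$
Since $\theta z=z(\theta+1)$ as operators, this has the form \eqref{SA}
with
$$
  P=1-Cz,\qquad Q=-(u+v)Cz,\qquad R=-uvCz.
$$
So Lemma 1 applies with $c=1/C$ and $\rho=1$. In what follows $\alpha$ runs
over the four numbers $A,1-A,B,1-B$, and $(x)_n=x(x+1)\cdots(x+n-1)$. The
formulas for the gamma function that we use can be found in
\cite[Chapter XII]{WW}.

\begin{Lemma}
For $j=0,1,2,3$, the number $\lambda_j$ is the coefficient of $h^j$ in
$$
  \Lambda(h)=C^{-h}\,\frac{\Gamma(1+h)^4}{\prod_\alpha\Gamma(\alpha+h)}.
$$
\end{Lemma}

\begin{proof}
For $|h|\le1/2$ and $t=Cz\in(0,1)$, put
$$
  F(h,z)=z^h\sum_{n\ge0}e_n(h)t^n,\qquad
  e_n(h)=\prod_\alpha\frac{(\alpha+h)_n}{(1+h)_n}.
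$$
The series for $LF$ telescopes to $h^4z^h$. Hence for $j\le3$ the
coefficient of $h^j$ in $F$ is a solution, and since $e_0=1$ it is $y_j$.

Euler's limit formula states that $(x)_n/(n!\,n^{x-1})\to1/\Gamma(x)$,
locally uniformly in $x$. As $\sum\alpha=2$, it gives
$(n+h)^2e_n(h)\to C^h\Lambda(h)$, uniformly for $|h|\le1/2$. Now
$$
  (1-Cz)\,\theta^2F=z^h\sum_{n\ge0}(1-t)t^n\,(n+h)^2e_n(h).
$$
The weights $(1-t)t^n$ are positive and have sum $1$, and each of them
tends to $0$ as $t\to1$. So the right side tends to $\Lambda(h)$ as
$z\to1/C$, uniformly for $|h|\le1/2$. Uniform convergence of holomorphic
functions implies convergence of their Taylor coefficients, and the lemma
follows.
\end{proof}

It remains to expand $\Lambda$. That such expansions produce Chern numbers
is a familiar observation from \cite{HKTY}.

\begin{proof}[Proof of Theorem 1]
Replacing $\log z$ by $\log z+2\pi i$ in \eqref{Frob} gives the first
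matrix. For the second, apply Gauss's multiplication formula
$$
  \prod_{l=1}^m\Gamma(h+l/m)=(2\pi)^{(m-1)/2}m^{-1/2-mh}\,\Gamma(1+mh)
$$
to every weight and every degree. By (a) and the formula for $d=H^3$ in
(b), the factor $C^{-h}$ cancels and
$$
  \Lambda(h)=\frac{\sqrt d}{4\pi^2}\,
  \frac{\prod_j\Gamma(1+w_jh)}{\prod_i\Gamma(1+m_ih)}
  =\frac{\sqrt d}{4\pi^2}
  \Bigl(1-\frac{\pi^2s_2}{12}h^2+\frac{\zeta(3)s_3}{3}h^3+O(h^4)\Bigr).
$$
In the last step we used $s_1=0$ and
$\log\Gamma(1+x)=-\gamma x+\frac{\pi^2}{12}x^2-\frac{\zeta(3)}3x^3+O(x^4)$.
By Lemma 2 and (b),
$$
  \lambda_j=\frac{\sqrt d}{4\pi^2}(2\pi i)^j\mu_j,\qquad
  (\mu_0,\mu_1,\mu_2,\mu_3)=\Bigl(1,\,0,\,\frac bd,\,-\frac ad\Bigr).
$$
Substitute this into \eqref{PL} and divide by $(2\pi i)^j$. Since
$(2\pi i)^4=(4\pi^2)^2$, we obtain
\begin{equation}\label{final}
  f_j\longmapsto f_j-\mu_j\,(df_3+bf_1+af_0).
\end{equation}
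For $j=3,2,1,0$ these are the four rows of the second matrix in
\eqref{raw}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By Theorem 1, the monodromy around $0$ fixes $\phi_2$ and sends $\phi_1$ to
$\phi_1+\phi_2$, $\phi_3$ to $\phi_3+d\phi_1+d\phi_2$, and $\phi_4$ to
$$
  \phi_4-df_2-\tfrac d2f_1-\bigl(\tfrac d6+b\bigr)f_0
  =\phi_4-\phi_3-k\phi_2.
$$
Formula \eqref{final} reads $f_j\mapsto f_j+\mu_j\phi_4$. So the monodromy
around $1/C$ adds to $\phi_1,\phi_2,\phi_3,\phi_4$ the multiples $0$, $1$,
$b-b$, $a-a$ of $\phi_4$, respectively. This gives \eqref{nice}.

A matrix
$\left(\begin{smallmatrix}M_1&M_2\\M_3&M_4\end{smallmatrix}\right)$ with
$2\times2$ blocks is symplectic when $M_1^tM_3$ and $M_2^tM_4$ are
symmetric and $M_1^tM_4-M_3^tM_2=I$. For the first matrix in \eqref{nice}
we have $M_2=0$, $M_1^tM_4=I$ and
$M_1^tM_3=\left(\begin{smallmatrix}d&d\\d&d-k\end{smallmatrix}\right)$. For
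the second, $M_1=M_4=I$, $M_3=0$ and $M_2$ is diagonal. So both are
symplectic. The first table gives the listed integer values of
$k=(c_2\cdot H+2H^3)/12$, and both matrices visibly satisfy the congruences
that define $\Gamma(d,\gcd(d,k))$.
\end{proof}

\section{Differential equations of Calabi-Yau type}

In \cite{CYY} the second matrix in \eqref{raw} is also found numerically
for many equations that are not hypergeometric; see \cite{vS} for its
interpretation as a symplectic reflection. Lemma 1 reduces this pattern to
a statement about limits. Take any operator \eqref{SA} as in Section 3, and
suppose that $\lambda_0\ne0$. By \eqref{PL}, the monodromy around $c$ fixes
$f_1$ if and only if $\lambda_1=0$. In that case \eqref{PL} becomes
\eqref{final}, so the matrix has the form \eqref{raw}, with
$$
  d=16\pi^4\rho\lambda_0^2,\qquad
  b=-4\pi^2\rho\lambda_0\lambda_2,\qquad
  a=-2\pi i\rho\lambda_0\lambda_3.
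$$
The hypergeometric form was needed only to evaluate the limits. For other
operators we do not prove that $\lambda_1$ vanishes, or that these three
numbers come from a threefold.

\end{document}
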